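\documentclass[a4paper]{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\I}{\mathbf{1}}
\newcommand{\Lef}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\tens}{\otimes}
\newcommand{\isom}{\cong}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Kimura-finiteness and motives of surfaces}
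\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Mazza and Guletski\u{\i}, all curves have Kimura-finite
motives. We find the form this theorem takes in dimension two. The motive
with compact support of an arbitrary surface is Kimura-finite if and only if
the motive of its smooth projective model is so and two canonical obstructions
vanish. The obstructions are zero over finite fields. Over any algebraically
closed field we characterize the birational classes in which all smooth, all
proper, or all surfaces are Kimura-finite. Over $\C$ we classify the smooth
projective varieties all of whose open subsets are Kimura-finite.
\end{abstract}

A motive is even if one of its exterior powers is zero, odd if one of its
symmetric powers is zero, and Kimura-finite if it is the sum of an even and an
odd motive. Smooth projective curves have Kimura-finite motives
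(\cite{kimura}), and Kimura and O'Sullivan conjecture the same for all smooth
projective varieties. Mazza \cite[5.8]{mazza} and Guletski\u{\i} \cite{gul}
removed both smoothness and projectivity in the case of curves. For surfaces
this is impossible: O'Sullivan found a counterexample by deleting points from
a surface with $p_g>0$ (see \cite[5.18]{mazza}). On the other hand,
Guletski\u{\i} observed that all open subsets of a smooth projective surface
with Tate motive are Kimura-finite. The introduction of \cite{gul} asks how
the Kimura-finiteness of a surface is related to that of its open subsets.

Here we treat all surfaces $X$, open or singular, in any characteristic. Let
$Y$ be a smooth projective model of $X$. We put a canonical filtration on
$M(X)$ and on $M^c(X)$, and extract from it two morphisms $\kappa_1$ and
$\kappa_2$. Theorem \ref{main} says that \emph{$M^c(X)$ is Kimura-finite if
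and only if $M(Y)$ is Kimura-finite and $\kappa_1=\kappa_2=0$}. The same holds
for $M(X)$ if $X$ is smooth or proper, and for every $X$ once $M(Y)$ is
assumed Kimura-finite. Over a finite field the obstructions vanish, so that
every surface birational to a Kimura-finite smooth projective surface is
Kimura-finite (\ref{finite}).

We then find out which obstructions really occur. Let the ground field be
algebraically closed and $Y$ connected. Write $T(Y)$ for the Albanese kernel
and $K(G,G')$ for Somekawa's group, both tensored with $\Q$. By \ref{classes},
all smooth surfaces birational to $Y$ are Kimura-finite if and only if all
proper ones are, and this happens if and only if
\begin{equation}\label{star}\tag{$*$}
M(Y)\text{ is Kimura-finite},\quad T(Y)=0,\quad
K(\Alb Y,G)=0\text{ for all }G,
\end{equation}
where $G$ runs through $\Gm$ and the abelian varieties. To include the
surfaces which are neither smooth nor proper, the exact extra condition is
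$K(\Gm,G)=0$ for all $G$ (\ref{allmodels}). Finally, all open subsets of a
smooth connected projective complex variety are Kimura-finite precisely when
it has dimension at most one or is a surface with $CH_0\tens\Q=\Q$
(\ref{complex}). By the proof of Bloch's conjecture in the preprint
\cite{oaibloch}, these are the surfaces with $p_g=q=0$. That preprint is used
only for this reformulation.

We do not prove the Kimura--O'Sullivan conjecture for any new smooth
projective surface. Nor do we know whether the Kimura-finiteness of $M(X)$
implies that of $M(Y)$ when $X$ is neither smooth nor proper.

The idea that a homologically trivial map between objects of equal parity
obstructs Kimura-finiteness is O'Sullivan's (\cite[5.19]{mazza}), and Biglari
\cite{biglari} obtained such obstructions for mixed Tate motives from Milnor
$K$-theory. Our filtration extends the decomposition of Kahn, Murre and
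Pedrini \cite{kmp}. Related filtrations and computations of morphisms appear
in the work of Orgogozo \cite{org} on $1$-motives, of Wildeshaus \cite{wild}
on singular surfaces, and of Yin and Zhu \cite{yz} on open surfaces.

\section{Notation and basic facts}

Unless stated otherwise, $k$ is an algebraically closed field. Schemes are
reduced, separated and of finite type over $k$. A curve (respectively, a
surface) is a scheme of dimension at most one (respectively, two). When it is
called irreducible or smooth projective, it has pure dimension one
(respectively, two). Groups of points, units and cycles are tensored with $\Q$.

Let $\DM=\DM_{gm}(k,\Q)$ and $\Lef=\Q(1)[2]$. The category $\DM$ is rigid and
pseudo-abelian. It contains the Chow motives as a full subcategory, and
$\Hom(P,P'[i])=0$ for Chow motives $P,P'$ and $i>0$. We use the localization
triangles for $M^c$, the abstract blow-up triangles for $M$, and the duality
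$M^c(U)\isom M(U)^*\tens\Lef^d$ for $U$ smooth of pure dimension $d$
(see \cite{tri}, and \cite{kelly} in positive characteristic).

We put $H^i(X,j)=\Hom(M(X),\Q(j)[i])$. For $X$ smooth and connected,
$H^*(X,0)$ is $\Q$ in degree $0$, while $H^*(X,1)$ consists of the units in
degree $1$ and $\Pic X$ in degree $2$. Moreover $\Hom(\I,M(X)[i])$ is zero for
$i>0$ and is generated by the points of $X$ for $i=0$. We write $H_*$ for the
covariant $\ell$-adic realization (see \cite{ivorra}).

The next statement collects known results.

\begin{prop}\label{facts}
\begin{enumerate}
\item (See \cite[9.1]{ak}.) In a rigid pseudo-abelian $\Q$-linear tensor
category with $\End(\I)=\Q$, duals and direct summands of Kimura-finite
objects are Kimura-finite. An even object $M$ has integral dimension $d\geq0$
and $\Lambda^{d+1}M=0$. An odd object $M$ has integral dimension $-d\leq0$ and
$\Sym^{d+1}M=0$.
\item (See \cite[5.5]{mazza}.) Let $M'\to M\to M''\to M'[1]$ be a triangle in
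$\DM$. If the Schur functor $S_\lambda$ kills $M'\oplus M''$, it kills $M$.
Thus even motives and odd motives are each closed under extensions.
\end{enumerate}
\end{prop}

In particular an even or odd motive with zero realization is zero. The
realization of an even (odd) motive lies in even (odd) degrees. Hence a
Kimura-finite motive whose realization lies in even degrees is even.

An abelian variety $A$ gives an odd Chow motive $h_1(A)$. It is a summand of
the motive of a smooth projective curve, and $h_1(A)^*\tens\Lef\isom h_1(A)$.
We also put $h_1(\Gm)=\Q(1)[1]$. The letters $G,G'$ always denote either $\Gm$
or an abelian variety, so that $\Hom(\I,h_1(G))=G(k)$.

\begin{dfn}
We set $K(G,G')=\Hom(\I,h_1(G)\tens h_1(G'))$.
\end{dfn}

By \cite{ky} this is Somekawa's group $K(k;G,G')\tens\Q$, although we do not
need this description. Note that $K(\Gm,\Gm)=K_2(k)\tens\Q$.

\begin{lem}\label{symbols}
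The elements $g\tens g'$, with $g\in G(k)$ and $g'\in G'(k)$, generate
$K(G,G')$.
\end{lem}

\begin{proof}
The group is a summand of $CH_0(C\times C')$, of $H^3(C,2)=CH^2(C,1)$, or of
$K_2(k)\tens\Q$, for smooth projective curves $C,C'$. These groups are
generated by products of two points, of a point and a unit of $k$, and of two
units of $k$, respectively.
\end{proof}

Let $Y$ be a connected smooth projective surface and $A=\Alb Y$. By \cite{kmp}
there is a decomposition
\begin{equation}\label{ck}
M(Y)=\I\oplus h_1(A)\oplus\Lef^{\oplus\rho}\oplus t(Y)\oplus
(h_1(A)\tens\Lef)\oplus\Lef^2 .
\end{equation}
The transcendental motive $t(Y)$ is a birational invariant with realization in
degree $2$. It carries a perfect pairing $t(Y)\tens t(Y)\to\Lef^2$, and
$\Hom(\I,t(Y))$ is the Albanese kernel $T(Y)$. Thus $M(Y)$ is Kimura-finite
exactly when $t(Y)$ is even. For disconnected $Y$ we sum over the components.

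\section{The K\"unneth filtration}

No motivic $t$-structure is known on the category generated by surfaces. In
this section we show that the truncations we need exist nevertheless, because
the unknown negative Ext groups play no role in their construction.

\begin{dfn}
A \textbf{block} is one of the following motives, where $A$ is a simple
abelian variety, $V(A)=h_1(A)[-1]$, and $Y$ is a smooth projective surface:
\[
\begin{array}{c|cccccc}
\text{block}&\I&V(A)&\Q(1)&t(Y)[-2]&V(A)(1)&\Q(2)\\ \hline
\text{type}&0&1&2&\tau&3&4
\end{array}
\]
Types are ordered from left to right. A pair of blocks $(B,B')$ is
\textbf{wide} if $B$ has type $0$, $1$ or $\tau$, and $B'$ has type $\tau$,
$3$ or $4$. We write $\Ext^j(B,B')=\Hom(B,B'[j])$.
\end{dfn}

\begin{lem}\label{ext}
Let $B$ and $B'$ be blocks.
\begin{enumerate}
\item If $B$ has larger type than $B'$, then $\Ext^j(B,B')=0$ for all $j$.
\item If $(B,B')$ is not wide, then $\Ext^j(B,B')=0$ for $j\neq0,1$, and every
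non-zero morphism $B\to B'$ is invertible.
\item If $(B,B')$ is wide, then $\Ext^j(B,B')=0$ for $j\geq3$, and
$\Ext^2(B,B')$ is given by the table
\[
\begin{array}{c|ccc}
B\ \backslash\ B'&t(Y')[-2]&V(A')(1)&\Q(2)\\ \hline
\I&T(Y')&K(\Gm,A')&K(\Gm,\Gm)\\
V(A)&0&K(A,A')&K(A,\Gm)\\
t(Y)[-2]&0&0&T(Y)
\end{array}
\]
\end{enumerate}
\end{lem}

\begin{proof}
The duality $B\mapsto B^*(2)$ exchanges the types $w$ and $4-w$ and preserves
$\tau$. The pairs in (1) are not wide. To compute the groups for all pairs
which are not wide, we may therefore assume that $B'$ has type $0$, $1$ or
$2$. Then $B'$ is a shift of a summand of $M(C')$, for a connected smooth
projective curve $C'$ with Jacobian $J'$. For $X$ smooth, projective and
connected,
\[ \Hom(M(X),M(C')[j])=H^{j+2}(X\times C',1). \]
This group is $k^\times$ for $j=-1$, it is
$\Pic X\oplus\Pic C'\oplus\Hom(\Alb X,J')$ for $j=0$, and it is zero otherwise.

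For $X=Y$ these groups are exhausted by the summands of (\ref{ck}) other than
$t(Y)$. So everything vanishes when $B$ has type $\tau$. Everything also
vanishes when $B$ has type $3$ or $4$, since $h_1(A)\tens M(C')$ and
$\Lef\tens M(C')$ have no motivic cohomology of weight $0$. Taking for $X$ a
curve, we find that the only other groups are
\[ \End(\I)=\End(\Q(1))=\Q,\qquad \Hom(V(A),V(A'))=\Hom(A,A')\tens\Q, \]
\[ \Ext^1(\I,V(A))\isom\Ext^1(V(A),\Q(1))\isom A(k),\qquad
\Ext^1(\I,\Q(1))=k^\times. \]
This proves (1) and (2).

A block of type $0$ or $1$ has the form $h_1(G)^*(1)[1]$, and a block of type
$3$ or $4$ has the form $h_1(G')(1)[-1]$. For such a pair
\[ \Ext^j(B,B')=\Hom(\I,h_1(G)\tens h_1(G')[j-2]), \]
which is $K(G,G')$ for $j=2$ and zero for $j>2$. The groups in the first
column are $\Hom(\I,t(Y')[j-2])$, $\Hom(h_1(A),t(Y')[j-1])$ and
$\Hom(t(Y),t(Y')[j])$. They vanish when the shift is positive. The last row
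follows by duality.
\end{proof}

\begin{dfn}
A \textbf{cell of degree $n$} is a motive $B[n]$, where either $B$ is a block
of type $w\neq\tau$ and $2n-4\leq w\leq2n$, or $B$ has type $\tau$ and $n=2$.
A motive $M$ is \textbf{built from} the cells $c_1,\ldots,c_r$ if there are
maps $0=N_0\to N_1\to\cdots\to N_r=M$ whose cones are $c_1,\ldots,c_r$.
\end{dfn}

Degrees lie between $0$ and $4$, and a cell of degree $n$ has its realization
in degree $n$. The duality $M\mapsto M^*\tens\Lef^2$ sends cells to cells. The
point of the definition is this: if $B[n]$ and $B'[n']$ are cells and $(B,B')$
is wide, then $n\leq2\leq n'$.

\begin{prop}\label{tower}
Let $M$ be built from a list of cells. There are maps
$0=F_5M\to F_4M\to\cdots\to F_0M=M$ and triangles
\[ F_{n+1}M\to F_nM\to M_n\to F_{n+1}M[1] \]
such that $M_n$ is built from cells of degree $n$ taken from the list. These
triangles are functorial in $M$. If $P\to M\to P'$ is a triangle with $P$
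built from cells of degree $\geq n$ and $P'$ from cells of degree $<n$, then
$P\to M$ is isomorphic to $F_nM\to M$.
\end{prop}

\begin{proof}
Suppose that $c_i=B'[n']$ and $c_{i+1}=B[n]$ with $n>n'$. The connecting map
$c_{i+1}\to c_i[1]$ lies in $\Ext^{n'+1-n}(B,B')$, and the pair $(B,B')$ is
not wide. By \ref{ext}(2) the map is zero or invertible. So the cone of
$N_{i-1}\to N_{i+1}$ is $c_i\oplus c_{i+1}$ or $0$. By the octahedral axiom we
may exchange the two cells in the first case, and delete them in the second.
After finitely many such moves the degrees are non-increasing. This gives the
triangles.

For $P$ and $P'$ built as in the last assertion, \ref{ext}(2) gives
$\Hom(P,P')=\Hom(P,P'[-1])=0$. Uniqueness and functoriality follow, by
\cite[1.1.9]{bbd}.
\end{proof}

We have $H_*(M_n)=H_n(M)$. Since cells of degree $n\neq2$ have non-zero
realization, $H_n(M)=0$ implies $M_n=0$ for $n\neq2$.

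\begin{dfn}
The \textbf{obstruction} $\kappa_n(M)$ is the composite
\[ M_n\to F_{n+1}M[1]\to M_{n+1}[1]. \]
\end{dfn}

The obstructions are natural in $M$. By d\'evissage, $\kappa_n(M)=0$ whenever
$\Ext^2(B,B')=0$ for all cells $B[n]$ of $M_n$ and $B'[n+1]$ of $M_{n+1}$. For
$n\neq1,2$ such pairs are not wide, so only $\kappa_1$ and $\kappa_2$ can be
non-zero.

\begin{thm}\label{criterion}
Let $M$ be built from cells, and suppose that those of type $\tau$ are even.
The following are equivalent:
\begin{enumerate}
\item $M$ is Kimura-finite;
\item $\kappa_1(M)=0$ and $\kappa_2(M)=0$;
\item the triangles of \ref{tower} split, so that
$M\isom M_0\oplus\cdots\oplus M_4$.
\end{enumerate}
\end{thm}

\begin{proof}
Every cell of degree $n$ in $M$ has the parity of $n$. By \ref{facts}(2), so
does $M_n$. Hence (3) implies (1).

Assume (1), and let $e$ be the projector onto the even summand. It induces an
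idempotent $e_n$ of $M_n$, whose realization is $1$ for even $n$ and $0$ for
odd $n$. A summand of $M_n$ with zero realization is zero. Thus $e_2=1$ and
$e_1=e_3=0$. By naturality,
\[ \kappa_1=e_2[1]\circ\kappa_1=\kappa_1\circ e_1=0,\qquad
\kappa_2=\kappa_2\circ e_2=e_3[1]\circ\kappa_2=0. \]

Assume (2). As $\kappa_n=0$, the map $M_n\to F_{n+1}M[1]$ lifts to
$F_{n+2}M[1]$. But $\Hom(M_n,F_{n+2}M[1])=0$, because $\Ext^j$ between blocks
vanishes for $j\geq3$. This gives (3).
\end{proof}

Schur functors do not detect the obstructions.

\begin{cor}\label{schur}
Let $M$ be as in \ref{criterion}, Kimura-finite or not, and let $b_+$ and
$b_-$ be the dimensions of the even and odd parts of $H_*(M)$. Then
$S_\lambda(M)=0$ exactly when the diagram of $\lambda$ has a box in row
$b_++1$ and column $b_-+1$.
\end{cor}

\begin{proof}
This is the condition for $S_\lambda(H_*M)=0$ (\cite[1.7]{mazza}), so it is
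necessary. Suppose that it holds. Put $M_+=M_0\oplus M_2\oplus M_4$ and
$M_-=M_1\oplus M_3$. By \cite[1.4]{mazza}, $S_\lambda(M_+\oplus M_-)$ is a sum
of terms $S_\mu(M_+)\tens S_\nu(M_-)$. Each has zero realization, so $\mu$ has
more than $b_+$ rows or $\nu$ has more than $b_-$ columns. Each term is then
zero by \ref{facts}(1) and \cite[1.4]{mazza}. Now apply \ref{facts}(2) to
$F_nM\oplus M_{n-1}\oplus\cdots\oplus M_0$ for $n=3,2,1,0$ in turn.
\end{proof}

\section{Applications to motives of surfaces}

Let $X$ be a surface. Choose a compactification $\bar X$, and a resolution
$Y\to\bar X$ of its two-dimensional components. We call $Y$ a \textbf{smooth
projective model} of $X$. Whether $M(Y)$ is Kimura-finite does not depend on
the choices. Let $\tilde X\subseteq Y$ be the preimage of $X$, and let
$D=Y-\tilde X$. Choose a closed curve $Z\subseteq X$ outside which
$\tilde X\to X$ is an isomorphism, and let $E$ be its preimage. We have
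triangles
\begin{equation}\label{geom}
M(D)^*(2)[3]\to M(\tilde X)\to M(Y),\qquad
M(E)\to M(\tilde X)\oplus M(Z)\to M(X).
\end{equation}

\begin{lem}\label{built}
The motives $M(X)$ and $M^c(X)$ are built from cells, and $t(Y)$ is the only
cell of type $\tau$ needed.
\end{lem}

\begin{proof}
Let $C$ be any curve. By normalizing and compactifying, we see that $M(C)$ and
$M^c(C)$ are built from $\I$, $\I[1]$, $h_1(A)$, $\Q(1)[1]$ and $\Lef$. These
remain cells after the shift $[1]$. By duality, $M(D)^*(2)[3]$ is built from
$\Q(2)[3]$, $\Q(2)[2]$, $V(A)(1)[2]$, $\Lef$ and $\Q(1)[1]$. The assertion for
$M(X)$ follows from (\ref{ck}) and (\ref{geom}). For $M^c(X)$, put $U=X-Z$ and
use the triangles $M^c(Z)\to M^c(X)\to M^c(U)$ and
$M(Y)\to M^c(U)\to M(Y-U)[1]$.
\end{proof}

Since Kimura-finiteness lacks the two out of three property, the next result
is not formal. Its proof rests on the fact that curves map isotropically to
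$t(Y)$ modulo algebraic equivalence.

\begin{prop}\label{converse}
If $M^c(X)$ is Kimura-finite, then so is $M(Y)$.
\end{prop}

\begin{proof}
Write $t=t(Y)$. Complete the map $M(Y)\to M(\bar X)\to M^c(X)$ to a triangle
$R\to M(Y)\to M^c(X)$. Comparing both motives with $M^c(X-Z)$, we see that $R$
lies in the triangulated category generated by $\I$, $\Lef$ and the $h_1(B)$,
for abelian varieties $B$.

Let $\calC$ be the category of pure motives modulo algebraic equivalence.
Bondarko's weight complex \cite{bondarko}, which is symmetric monoidal by
\cite{aoki}, gives an exact tensor functor $w:\DM\to K^b(\calC)$ extending the
projection from Chow motives to $\calC$. The groups $A(k)$, $T(Y)$ and
$K(A,A')$ in \ref{ext} and its proof consist of algebraically trivial cycles.
Hence the sums of $\I$, $\Lef$ and the $h_1(B)$ form a semisimple subcategory
$\calC_1$ of $\calC$. For the same reason $\calC$ has no non-zero maps from
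$\calC_1$ to the last two summands of (\ref{ck}), or from $\I$ and $\Lef$ to
$t$.

By semisimplicity $w(R)\isom\bigoplus R_i[i]$ with $R_i$ in $\calC_1$, and
only $R_0$ can map non-trivially to $M(Y)$. Split $R_0$ as the kernel of its
map to the first three summands of (\ref{ck}) plus a complement. The
complement cancels in the cone. Therefore $w(M^c(X))$ has a direct summand
\[ N=[\,h\xrightarrow{\ a\ }t\,],\qquad h=h_1(B), \]
placed in homological degrees $1$ and $0$. We apply \ref{facts}(1) in the
pseudo-abelian envelope of $K^b(\calC)$. It shows that $N$ is Kimura-finite,
and then that $N$ is even, because its total realization is even.

Choose $m\geq1$ with $\Lambda^nN=0$ for all $n\geq m$. These complexes are
contractible, so their last differentials $h\tens\Lambda^{n-1}t\to\Lambda^nt$
are split epimorphisms in $\calC$. Composing them for $m\leq n\leq2m-1$, we
find that the map
\[ p:h^{\tens m}\tens t^{\tens(m-1)}\to\Lambda^{2m-1}t \]
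induced by $a$ is a split epimorphism.

The perfect pairing $\mu:t\tens t\to\Lef^2$ induces a perfect pairing $\mu'$
on $\Lambda^{2m-1}t$. The morphism $\mu'\circ(p\tens p)$ is a linear
combination of products of copies of $\mu$, indexed by the bijections between
two sets of $2m-1$ factors. In each set $m$ factors are copies of $h$, so each
bijection matches a copy of $h$ with a copy of $h$. Now
$\mu\circ(a\tens a):h\tens h\to\Lef^2$ is an algebraically trivial zero-cycle
on a product of curves, so it is zero in $\calC$. Thus
$\mu'\circ(p\tens p)=0$. Since $p$ has a section, $\mu'=0$, and
$\Lambda^{2m-1}t=0$ in $\calC$.

The identity of the Chow motive $\Lambda^{2m-1}t$ is therefore algebraically
trivial. By the theorem of Voevodsky and Voisin (\cite{voenil},
\cite{voisin}), algebraically trivial endomorphisms are nilpotent. Hence
$\Lambda^{2m-1}t=0$ as a Chow motive.
\end{proof}

\begin{thm}\label{main}
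Let $X$ be any surface, and let $Y$ be a smooth projective model of $X$.
\begin{enumerate}
\item The motive $M^c(X)$ is Kimura-finite if and only if $M(Y)$ is
Kimura-finite and the obstructions $\kappa_1,\kappa_2$ of $M^c(X)$ vanish.
\item If $X$ is smooth or proper, the same is true of $M(X)$.
\item If $M(Y)$ is Kimura-finite, then for arbitrary $X$ the motive $M(X)$ is
Kimura-finite if and only if its obstructions $\kappa_1,\kappa_2$ vanish.
\end{enumerate}
\end{thm}

\begin{proof}
Combine \ref{built}, \ref{converse} and \ref{criterion}. For (2), note that on
each connected component $M(X)$ is equal to $M^c(X)$ or to a twist of its
dual.
\end{proof}

\begin{rem}
If $X$ is a curve, then $Y$ is empty and no wide pair occurs, and we recover
the theorem of Mazza and Guletski\u{\i}. For any surface with $M(Y)$
Kimura-finite, \ref{schur} lists the Schur functors which kill $M(X)$.
\end{rem}

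\begin{cor}\label{finite}
Let $X$ be a surface over an algebraic extension of a finite field, with
smooth projective model $Y$. If $M(Y)$ is Kimura-finite, so are $M(X)$ and
$M^c(X)$. The Kimura-finiteness of $M^c(X)$ is a birational invariant.
\end{cor}

\begin{proof}
A motive which is Kimura-finite over the algebraic closure $k$ is so over a
finite extension, and hence over the ground field by \cite[5.2]{mazza}. So we
may work over $k$. All points of $G$ are torsion, so $K(G,G')=0$ by
\ref{symbols}. Also $T(Y)=0$, since its elements come from Jacobians of curves.
The table in \ref{ext} is zero, and \ref{main} applies.
\end{proof}

\begin{rem}
When $M(Y)$ is of abelian type, the first assertion also follows from
\cite{kahn} and the Tate conjecture for abelian varieties over finite fields,
announced in \cite{oaicm}. The proof above uses neither.
\end{rem}

\section{Applications to birational classes}

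In this section $Y$ is a connected smooth projective surface and $A=\Alb Y$.
A \textbf{model} of $Y$ is an irreducible surface birational to $Y$. We will
construct models by pinching (\cite[5.4]{ferrand}): if $Z$ is closed in a
quasi-projective scheme $U$ and $Z\to Z'$ is finite and surjective, with $Z'$
quasi-projective, then the pushout $X$ exists as a scheme. The map $U\to X$ is
finite and is an isomorphism over $X-Z'$, and $X$ is proper if $U$ is.

For a non-empty open $U\subseteq Y$, let $T(U)$ be the image of
$\Hom(\I,F_2M(U))$ in $\Hom(\I,M(U))$. For $U=Y$ this is the Albanese kernel,
by (\ref{ck}). For a non-empty finite set $S\subset U$, let $M(U,S)$ be the
cone of $M(S)\to M(U)$. Pinching $S$ to a point gives a model with motive
$\I\oplus M(U,S)$. Note also that $M(Y,S)=M^c(Y-S)$.

\begin{lem}\label{points}
Suppose that $M(Y)$ and $M(U,S)$ are Kimura-finite. Then every element of
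$T(U)$ represented by a zero-cycle on $S$ is zero.
\end{lem}

\begin{proof}
The cone of $F_2M(U)\to M(U,S)$ is built from cells of degree at most $1$. By
\ref{tower} this map is $F_2M(U,S)\to M(U,S)$, and by \ref{criterion} it is a
split monomorphism. A zero-cycle on $S$ vanishes in $M(U,S)$, so any lift of
it to $F_2M(U)$ is zero.
\end{proof}

\begin{exam}\label{osullivan}
Suppose that $A=0$. Then $M(Y-S)$ is Kimura-finite if and only if $M(Y)$ is
Kimura-finite and all points of $S$ have the same class in $CH_0(Y)$.
Necessity follows from \ref{converse} and \ref{points}. Conversely, if the
points have the same class, $M(Y,S)$ is the sum of $M(Y)/\I$ and copies of
$\I[1]$. This is the exact form of O'Sullivan's example.
\end{exam}

\begin{lem}\label{albsplit}
Let $Z\subset Y$ be a closed irreducible curve and $U=Y-Z$. If $M(U)$ is
Kimura-finite, then $M(U)\to M(Y)\to h_1(A)$ is a split epimorphism.
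\end{lem}

\begin{proof}
The fibre $P$ of $M(U)\to\I\oplus h_1(A)$ is an extension of $F_2M(Y)$ by
$M(Z)^*(2)[3]$, so it is built from cells. As $Z$ is irreducible and its
cohomology class is not zero, $H_1(U)\to H_1(Y)$ is bijective. Hence
$H_0(P)=H_1(P)=0$, and so $P_0=P_1=0$. By \ref{tower}, $P=F_2M(U)$. Now use
\ref{converse} and \ref{criterion}.
\end{proof}

To treat $\Gm$ and abelian varieties together, let $W$ be either a connected
smooth projective curve or the nodal plane cubic. Put $G=\Pic^0W$, which is a
Jacobian or $\Gm$. We denote a line bundle and its Chern class by the same
letter, and use additive notation. For $b$ ample on $W$, the map
$(1,b):M(W)\to\I\oplus\Lef$ is a split epimorphism. Its kernel $P_b$ is
isomorphic to $h_1(G)$ in the first case and to $\I[1]$ in the second. In both
cases $P_b^*\tens\Lef\isom h_1(G)$, and restriction of Chern classes
identifies $G(k)$ with $\Hom(P_b,\Lef)$. (For the cubic, use the
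Mayer--Vietoris sequences of its normalization.) Every abelian variety is an
isogeny factor of a Jacobian, so it suffices to check the vanishing of
$K(-,G)$ for these groups $G$.

\begin{lem}\label{support}
Let $l$ and $n$ be algebraically trivial line bundles on $Y$ and $W$. There
are an ample $b$ and a closed irreducible curve $Z\subset Y$ such that
$l\tens n:M(Y)\tens P_b\to\Lef^2$ vanishes on $M(Y-Z)\tens P_b$.
\end{lem}

\begin{proof}
Choose ample bundles $a$ on $Y$ and $b$ on $W$ such that both bundles
$H_\pm=(a+b)\pm(l+n)$ are very ample on $Y\times W$. By Bertini's theorem,
general members of $|H_+|$ and $|H_-|$ meet in an irreducible curve. Let $Z$
be a closed irreducible curve containing its image in $Y$.

The two linear systems map $(Y-Z)\times W$ to a product of projective spaces.
The image avoids a product of two hyperplanes, and on the complement of that
subvariety the product of the two hyperplane classes is zero. So the class
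\[ H_+H_-=(a^2-l^2)+2ab-2ln+(b^2-n^2) \]
vanishes on $(Y-Z)\times W$. The last term is zero because $H^4(W,2)=0$, by
\ref{ext}. The first two vanish on $M(Y)\tens P_b$ by the definition of $P_b$.
What remains is $-2\,l\tens n$.
\end{proof}

\begin{thm}\label{classes}
The following are equivalent:
\begin{enumerate}
\item every open subset of $Y$ has a Kimura-finite motive;
\item every smooth model of $Y$ has a Kimura-finite motive;
\item every proper model of $Y$ has a Kimura-finite motive;
\item $M(Y)$ is Kimura-finite, $T(Y)=0$, and $K(A,G)=0$ for all $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (4). This condition is birationally invariant, so for a given model $X$
we may suppose that $Y$ is the surface in (\ref{geom}). If $X$ is smooth, take
$\tilde X=X$. Then the only cells of $M(X)$ of degree $1$ or $2$ and of type
$0$, $1$ or $\tau$ are $t(Y)$ and the simple summands of $h_1(A)$. If $X$ is
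proper, then $D$ is empty. The only cells of degree $2$ or $3$ and of type
$\tau$, $3$ or $4$ are then $t(Y)$ and the simple summands of
$h_1(A)\tens\Lef$. The corresponding rows, respectively columns, of the table
in \ref{ext} are zero by (4). So $\kappa_1=\kappa_2=0$, and (2) and (3)
follow. Clearly (2) implies (1).

Next we show that each of (1) and (3) implies that $M^c(Y-Z)$ is Kimura-finite
whenever the closed set $Z$ is finite or an irreducible curve. For (1) this is
duality. For (3) and $Z$ finite, pinch $Z$ to a point. For (3) and $Z$ a
curve, embed $Y$ in a projective space and pinch $Z$ along a finite linear
projection $Z\to\Proj^1$. This gives a proper model $X$. The hyperplane
classes of $Y$ and $\Proj^1$ agree on $Z$, so they come from a map
$M(X)\to\Lef$. Together with $M(X)\to\I$, it splits the triangle
$M(\Proj^1)\to M(X)\to M^c(Y-Z)$. Hence $M^c(Y-Z)$ is a summand of $M(X)$.

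It remains to deduce (4) from this property. The motive $M(Y)$ is
Kimura-finite by \ref{converse}, and $T(Y)=0$ by \ref{points}. Let $l,n,b,Z$
be as in \ref{support}. The class $l:M(Y)\to\Lef$ factors through $h_1(A)$,
and such classes span $\Hom(h_1(A),\Lef)$. By \ref{albsplit} and
\ref{support}, $l\tens n$ is zero in
\[ \Hom(h_1(A)\tens P_b,\Lef^2)\isom K(A,G). \]
This element does not depend on $b$, since $n$ factors through the quotient
$M(W)/(\I\oplus\Lef)\isom P_b$. By \ref{symbols}, $K(A,G)=0$.
\end{proof}

\begin{thm}\label{allmodels}
All models of $Y$ have Kimura-finite motives if and only if the conditions of
\ref{classes} hold and $K(\Gm,G)=0$ for all $G$.
\end{thm}

\begin{proof}
Assume these conditions, and let $X$ be a model, with $Y$ as in (\ref{geom}).
The cells of $M(X)$ of type $3$ and degree $3$ are summands of
$h_1(A)\tens\Lef$, by the proof of \ref{built}. We claim that the cells of
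type $1$ in $M(X)_1$ are summands of $h_1(A)$. Granting this, the only groups
which can contribute to $\kappa_1$ and $\kappa_2$ are $T(Y)$, $K(A,G)$ and
$K(\Gm,G)$. So $M(X)$ is Kimura-finite.

By \ref{ext}(1), the types give a semi-orthogonal decomposition of the
triangulated category generated by the blocks. Let $\gr$ be the exact
projection onto the component of type $1$. In that component $\Ext^j$ between
blocks vanishes for $j\neq0$. Hence $\gr M$ is the direct sum of the cells of
type $1$ in all the $M_n$. For a curve $C$ we have $\gr M(C)=h_1(J_C)$, where
$J_C$ is the Jacobian of its smooth projective model. By (\ref{geom}), the
part of $\gr M(X)$ in degree $1$ is the cokernel of
$h_1(J_E)\to h_1(A)\oplus h_1(J_Z)$. As $E\to Z$ is surjective, so is
$J_E\to J_Z$. The cokernel is thus a quotient of $h_1(A)$, as claimed.

Conversely, assume that all models are Kimura-finite. The conditions of
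\ref{classes} hold, and \ref{points} gives $T(U)=0$ for every non-empty open
$U\subseteq Y$. Let $W$ and $G=\Pic^0W$ be as above. Choose a birational
morphism $W\to C$ onto a plane curve, the identity if $W$ is the cubic, and
put $U_0=\Proj^2-C$. Choose a finite morphism $\pi:Y\to\Proj^2$. The transfer
$M(U_0)\to M(\pi^{-1}U_0)$ is a split monomorphism and respects $F_2$, so
$T(U_0)=0$. Since $C$ is irreducible, $H_1(U_0)=0$, so $T(U_0)$ is the whole
group of classes of degree zero. The last map of the localization sequence
\[ H^3(\Proj^2,2)\to H^3(C,2)\to\Hom(M^c(U_0),\Lef^2)\to H^4(\Proj^2,2) \]
is the degree map on $\Hom(\I,M(U_0))$. It is injective, so the first map is
onto. Thus every element of $H^3(C,2)$ is a product $bv$, where $b$ is the
hyperplane class and $v\in k^\times$.

Let $n\in G(k)$ and $u\in k^\times$. Every line bundle on $W$ comes from $C$,
so $nu=bv$ in $H^3(W,2)$ for some $v$. Restricting to $P_b$, we get
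$n\tens u=0$ in $\Hom(P_b,\Q(2)[3])\isom K(G,\Gm)$. We conclude by
\ref{symbols}.
\end{proof}

\begin{cor}
Suppose that $k$ has transcendence degree at least one over $\Q$, or at least
two over a finite field. Then every birational class of surfaces over $k$
contains a surface whose motive is not Kimura-finite.
\end{cor}

\begin{proof}
For these fields $K_2(k)\tens\Q\neq0$ (see \cite{bt}).
\end{proof}

\begin{rem}
For $k=\bar\Q$ the question is arithmetic. Apply \ref{classes} to the ruled
surfaces $C\times\Proj^1$. All their open subsets are Kimura-finite if and
only if $T(C\times C')=K(J_C,J_{C'})$ and $K(J_C,\Gm)$ vanish for all smooth
projective curves $C,C'$. These are open conjectures of Bloch--Beilinson and
of Bloch. As $K_2(\bar\Q)\tens\Q=0$, they would imply by \ref{allmodels} that
all models of products of two curves are Kimura-finite.
\end{rem}

The case of surfaces also controls higher dimensions.

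\begin{prop}\label{higher}
Suppose that some connected smooth projective variety over $k$ of dimension
$d\geq3$ has only Kimura-finite open subsets. Then every smooth projective
surface over $k$ has a Kimura-finite motive, and $T(S)=0$ for every smooth
projective surface $S\subset\Proj^3$.
\end{prop}

\begin{proof}
By the transfer along a finite morphism to $\Proj^d$, all open subsets of
$\Proj^d$ are Kimura-finite. Let $Z\subset\Proj^3\subseteq\Proj^d$ be closed
of dimension two. The components of $M(Z)\to M(\Proj^d)=\bigoplus\Lef^i$ are
the powers of the hyperplane class. They vanish for $i\geq3$, since $Z$ avoids
a linear space of codimension three. The map to $\I\oplus\Lef\oplus\Lef^2$ is
split by multiples of the classes of a point, a curve and a surface in $Z$. If
$M'$ is its kernel, then $M'[1]$ is a summand of $M^c(\Proj^d-Z)$. Hence
$M(Z)$ is Kimura-finite. Every irreducible surface is birational to such a
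$Z$, so the first assertion follows from \ref{converse}.

If $T(S)\neq0$, choose points $x,y$ of $S$ with different classes in
$CH_0(S)$. The line $\Lambda$ through them is not contained in $S$. Take
$Z=S\cup\Lambda$. The structure map and the hyperplane class split the
triangle $M(\Lambda)\to M(Z)\to M^c(S-\Lambda)$. So $M^c(S-\Lambda)$ is
Kimura-finite, which contradicts \ref{osullivan}.
\end{proof}

\begin{thm}\label{complex}
Let $X$ be a connected smooth projective variety over $\C$. All open subsets
of $X$ have Kimura-finite motives if and only if either $\dim X\leq1$, or
$\dim X=2$ and $CH_0(X)=\Q$. In the latter case all smooth models and all
proper models of $X$ have Kimura-finite motives.
\end{thm}

\begin{proof}
We use Mumford's theorem in the following form (\cite{mumford}, \cite{bs}): a
self-correspondence of a smooth projective complex surface which acts as zero
on $CH_0$ acts as zero on holomorphic $2$-forms. In particular $T(S)\neq0$ for
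a smooth quartic $S$, and \ref{higher} excludes $\dim X\geq3$. The case
$\dim X\leq1$ is the theorem on curves.

Let $\dim X=2$ and $A=\Alb X$. If $A\neq0$, then $h_1(A)\tens h_1(A)$ is a
summand of the motive of a product of two curves, and it carries non-zero
$2$-forms. So $K(A,A)\neq0$. Condition (4) of \ref{classes} therefore forces
$A=0$ and $T(X)=0$, that is, $CH_0(X)=\Q$. Conversely, if $CH_0(X)=\Q$, then
$A=0$, and $t(X)=0$ by \cite{bs} and \cite{kmp}. So condition (4) holds.
\end{proof}

\subsection{A ruled surface which is not Kimura-finite}

O'Sullivan's example uses holomorphic $2$-forms. We end with a ruled surface
for which the obstruction is a classical cycle.

\begin{prop}
Let $C$ be a connected smooth projective curve, and let $X$ be the complement
of the zero section in a line bundle of degree $d\neq0$ on $C$. Let
$e\in\Pic C$ be its class divided by $d$, and let $\Delta$ be the diagonal of
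$C$. Then $M(X)$ is Kimura-finite if and only if $\Delta_*e=e\times e$ in
$CH_0(C\times C)$.
\end{prop}

\begin{proof}
By the Gysin triangle, $M(X)$ is the fibre of the map
$M(C)\to M(C)\tens\Lef$ which corresponds to the pairing
$d\,\Delta_*e:M(C)\tens M(C)\to\Lef^2$. Write $M(C)=\I\oplus h\oplus\Lef$,
where $h$ is the kernel of $(1,e)$. The pairing is zero on the summands with a
factor $\I$. It is zero on $h\tens\Lef$ and $\Lef\tens h$ by the choice of
$h$. Its component on $\Lef\tens\Lef$ is $d\,e\times e$, which is invertible.
So its component on $h\tens h$ is $\varphi=d(\Delta_*e-e\times e)$.

Thus $M(X)$ is the sum of $\I$, $\Q(2)[3]$, and the fibre of
$\varphi:h\to h\tens\Lef$. We get $M(X)_1=h$, $M(X)_2=h\tens\Lef[-1]$,
$\kappa_1=\pm\varphi$ and $\kappa_2=0$. Now apply \ref{criterion}.
\end{proof}

For the canonical bundle, $\varphi$ is a non-zero multiple of the
Faber--Pandharipande cycle. Green and Griffiths \cite{gg} proved that this
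cycle is not zero on a very general complex curve of genus at least $4$. The
cotangent bundle of such a curve, with its zero section removed, therefore has
a motive which is not Kimura-finite.

\end{document}
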